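\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\arsinh}{arsinh}

\newenvironment{procl}[1]{\medskip\par\noindent{\bf #1.} \itshape}{\par\medskip}

\title{Marcinkiewicz' inequality for subharmonic functions:\\
sharp bounds and minimal positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $f=g+ih$, where $h\in C_0^\infty(\R)$ is real and
$g(x)=\mathrm{p.v.}\,\frac1\pi\int h(t)(t-x)^{-1}dt$.
Matsaev, Ostrovskii and Sodin \cite{MOS} studied the distribution of $f$
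through the logarithmic determinant
$$
u_f(z)=\int_\R H(zf(t))\,dt\,,\qquad H(z)=\log|1-z|+\Re z\,.
$$
This function is non-negative in $\C$ (see \cite[Section~1]{MOS}). It is also
a {\em canonical integral of genus one}, that is, a subharmonic function of
the form
\begin{equation}\label{can}
u(z)=\int_\C H(z/\zeta)\,d\mu(\zeta)\,,\qquad \mu\ge0\,,\quad
\int_\C\min\left(|\zeta|^{-1},|\zeta|^{-2}\right)d\mu(\zeta)<\infty\,.
\end{equation}
The measure $\mu$ has the usual and the Levin--Tsuji counting functions
$$
\mu(r)=\mu(\{|\zeta|\le r\})\,,\qquad
\n(r)=\mu(\{|\Im (1/\zeta)|\ge 1/r\})\,.
$$
For $u=u_f$ they equal $\meas\{|f|\ge1/r\}$ and $\meas\{|h|\ge 1/r\}$.
Marcinkiewicz' inequality for the Hilbert transform then says that
$\mu(r)\le C\cS(r)$, where
$$
\cS(r)=r\int_0^r\frac{\n(t)}{t^2}\,dt+r^2\int_r^\infty\frac{\n(t)}{t^3}\,dt\,.
$$
By Jensen's formula, this follows from the estimate
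\begin{equation}\label{marc}
M(r,u):=\max_{|z|\le r}u(z)\le C\,\cS(r)\,,\qquad 0<r<\infty\,,
\end{equation}
which was proved in \cite{MOS} for all canonical integrals that are
non-negative in $\C$.

When $u$ is controlled from below only on the real axis, the result of
\cite{MOS} is weaker. Theorem~2 of that paper gives, for each $\epsilon>0$,
\begin{equation}\label{old}
M(r,u)\le C_\epsilon\left\{r\int_0^r\frac{\delta(t)}{t^2}\,dt+
r^2\int_r^\infty\frac{\delta(t)}{t^3}
\Big(1+\log^{3+\epsilon}\frac tr\Big)dt\right\},
\end{equation}
where $\delta(t)=\n(t)+u^-(t)+u^-(-t)$. Two questions were left open.
\begin{itemize}
\item {\em Does (\ref{marc}) hold if $u\ge0$ only on $\R$?}
See \cite[Section~2]{MOS} and \cite[7.4]{MOS2}. According to \cite{MOS2},
Grishin lowered the exponent $3+\epsilon$ in (\ref{old}) but could not remove
the logarithm.
\item {\em If $u\ge0$ is subharmonic in $\C$, of arbitrary growth, and $\n(r)$
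has a given majorant, what is the majorant for $\mu(r)$?}
See \cite[7.5]{MOS2}, where the answer is given for powers of $r$.
\end{itemize}
We know of no later progress on either question.

In this work we answer both, and we find exactly how much positivity
(\ref{marc}) requires. The logarithm can be removed, and the resulting
estimate is two-sided. Non-negativity on a set $E\subset\C$ implies
(\ref{marc}) if and only if
$$
\int_\R\frac{\dist(t,E)}{t^2}\,dt<\infty\,.
$$
For the second question, we find the best majorant up to a numerical factor,
with no regularity assumptions.

\medskip
Our notation is as follows:

\smallskip\noindent
$c$ and $C$ are positive numerical constants, which may change from line to
line;

\smallskip\noindent
$X\lesssim Y$ stands for $X\le CY$, and $X\asymp Y$ for
$X\lesssim Y\lesssim X$;

\smallskip\noindent
$u^\pm=\max(\pm u,0)$, and $D(z,\rho)$ is the open disk with center $z$ and
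radius $\rho$;

\smallskip\noindent
$\nu$ is the image of the Riesz measure $\mu$ under the map $w=1/\zeta$.

\section{Main results}

As in \cite[Theorem~3]{MOS}, we allow a principal value at the origin. A {\em
generalized canonical integral} is a function
$$
u(z)=\lim_{\varepsilon\to0}\int_{|\zeta|>\varepsilon}H(z/\zeta)\,d\mu(\zeta)\,,
$$
where $\mu\ge0$ is locally finite,
$\int_{|\zeta|\ge1}|\zeta|^{-2}d\mu<\infty$, the integrals
$\int_{\varepsilon<|\zeta|\le1}\zeta^{-1}d\mu$ have a finite limit as
$\varepsilon\to0$, and
$$
B:=\limsup_{r\to0}\frac{\mu(r)}r<\infty\,.
$$
Every canonical integral (\ref{can}) is of this kind, with $B=0$ and
$\cS(r)<\infty$. Put
$$
L(r)=\int_\C\log\Big(1+\frac{r^2}{|\zeta|^2}\Big)d\mu(\zeta)\,,
$$
so that $\mu(r)\log2\le L(r)$.

\begin{procl}{Theorem 1}
Let $u$ be a generalized canonical integral with $\cS(1)<\infty$. Then, for
$0<r<\infty$,
\begin{equation}\label{T1}
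M(r,u)+L(r)+r\int_{-r}^r\frac{u^+(t)}{t^2}\,dt\ \asymp\
\cS(r)+r\int_{-r}^r\frac{u^-(t)}{t^2}\,dt+Br\,.
\end{equation}
In particular, (\ref{marc}) holds for every canonical integral which is
non-negative on $\R$.
\end{procl}

Thus the logarithm in (\ref{old}) is not needed, and neither are the values of
$u^-$ outside $[-r,r]$. Theorem~1 contains Theorems~2 and~3 of \cite{MOS}.

The bound (\ref{marc}) is of the right order for every $\n$ and every $r$.
Indeed, given a counting function $\n$ with $\cS(1)<\infty$, the canonical
integral $u(z)=\int_0^\infty H(iz/t)\,d\n(t)$ has this counting function and
is non-negative on $\R$. Since
$$
\frac{d}{ds}H(se^{i\pi/3})=\frac{s(1+s)}{2(1-s+s^2)}\ge\frac12\min(s,1)\,,
$$
formula (\ref{SL}) below gives $u(re^{-i\pi/6})\ge\cS(r)/2$.

\begin{procl}{Corollary 1}
Let $f$ be a complex-valued measurable function on a space with a measure
$\sigma$, let $\int\min(|f|,|f|^2)\,d\sigma<\infty$, and let
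$\int H(xf)\,d\sigma\ge0$ for $x\in\R$. Put
$m_f(\lambda)=\sigma(|f|\ge\lambda)$. Then
$$
m_f(\lambda)\lesssim\frac1{\lambda^2}\int_0^\lambda s\,m_{\Im f}(s)\,ds+
\frac1\lambda\int_\lambda^\infty m_{\Im f}(s)\,ds\,,\qquad 0<\lambda<\infty\,.
$$
\end{procl}

This removes the logarithm from the vector-valued estimate
\cite[Corollary~7]{MOS}. It also applies when $\sigma$ is a Jensen measure for
a domain $G$ with respect to $0\in G$, and $f$ is analytic in $G$ with
$\Re f(0)=0$, because then $\int H(xf)\,d\sigma\ge H(xf(0))\ge0$. That case
was suggested after Corollary~4 in \cite{MOS}.

\medskip
Next we weaken the control of $u$ on $\R$. It is enough that $u$ be not too
negative {\em somewhere near} each real point. Given a continuous function
$d\ge0$ on $\R$, set
$$
u_d(t)=\max_{|z-t|\le d(t)}u(z)\,,\qquad u_d^-=(u_d)^-\,.
$$
The function $u_d$ is upper semicontinuous, hence measurable.

\begin{procl}{Theorem 2}
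Let $d\ge0$ be a $1$-Lipschitz function on $\R$ with $d(0)=0$, and let $u$ be
a generalized canonical integral. If $J(r)=\int_{-r}^r d(t)t^{-2}dt$ is
finite, then
\begin{equation}\label{T2}
M(r,u)\lesssim e^{CJ(r)}
\left\{\cS(r)+r\int_{-r}^r\frac{u_d^-(t)}{t^2}\,dt+Br\right\}.
\end{equation}
\end{procl}

For example, let $R\ge2r$ and $d(t)=\min(t^2/R,|t|/2)$. Then $J(r)\le1$, and
for $|t|\le r$ the point $(1/t+i/R)^{-1}$ is within distance $d(t)$ of $t$.
So the integral in (\ref{T2}) is at most $2\pi\mathfrak m(R,u)$, where
$$
\mathfrak m(R,u)=\frac1{2\pi}\int_0^{2\pi}u^-(Re^{i\theta}|\sin\theta|)
\frac{d\theta}{R\sin^2\theta}
=\frac1{2\pi}\sum_\pm\int_\R u^-\Big(\frac1{x\pm i/R}\Big)dx
$$
is the Tsuji proximity function. We obtain

\begin{procl}{Corollary 2}
Every canonical integral satisfies
$$
M(r,u)\lesssim\cS(r)+r\inf_{R\ge2r}\mathfrak m(R,u)\,.
$$
\end{procl}

Theorem~1 of \cite{MOS} has the mean $r\int_r^\infty\mathfrak m(t,u)t^{-2}dt$
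in place of this infimum.

\medskip
Both the integral $J$ and the exponential dependence on it are unavoidable.
For an arbitrary set $E\subset\C$, let $K(E)\le\infty$ be the least constant
such that $M(r,u)\le K(E)\cS(r)$ for all $r>0$ and all canonical integrals
which are non-negative on $E$. Put
$$
J(E)=\int_\R\frac{\dist(t,E\cup\{0\})}{t^2}\,dt\,.
$$
Adding the origin to $E$ does not affect the convergence of this integral.

\begin{procl}{Theorem 3}
For every $E\subset\C$,
\begin{equation}\label{T3}
e^{cJ(E)}\le K(E)\le Ce^{CJ(E)}\,.
\end{equation}
If $J(E)=\infty$, then even the Kolmogorov-type estimate
$\mu(r)\le \mathrm{const}\cdot r\int_0^\infty\n(t)t^{-2}dt$ fails in the class
of canonical integrals non-negative on $E$.
\end{procl}

If $E\subset\R$ is closed, contains $0$, and has complementary intervals
$(a_j,b_j)$, then
$$
J(E)=\sum_j\log\frac{(a_j+b_j)^2}{4a_jb_j}\,,
$$
a term being infinite when an endpoint is $0$ or $\pm\infty$. The criterion
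then reads $\sum\log^2(b_j/a_j)<\infty$. This is the shortness condition of
Beurling and Malliavin \cite{BM}, imposed both at infinity and at the origin.
For instance, (\ref{marc}) holds as soon as $u\ge0$ at the points $\pm n$ and
$\pm1/n$, $n=1,2,\dots$

\medskip
Our last theorem concerns functions which are non-negative in the whole plane.
For them (\ref{marc}) can be sharpened, and the genus plays no role. Let
$\cM\not\equiv0$ be a non-negative non-decreasing function on $(0,\infty)$.
Following \cite[7.5]{MOS2}, consider the class $\mathcal U(\cM)$ of all
subharmonic functions $u\ge0$ in $\C$ such that
$$
u(0)=0\,,\qquad \mu(r)=o(r)\ \ (r\to0)\,,\qquad \n(r)\le\cM(r)\ \ (r>0)\,.
$$

\begin{procl}{Theorem 4}
Suppose that $\int_0^\infty\log(1+\cM(t))\,t^{-2}dt<\infty$, and define
$\lambda(r)$ by the equation
\begin{equation}\label{T4a}
\int_0^\infty\log\Big(1+\frac{\cM(t)}{\lambda(r)}\Big)\frac{dt}{t^2}
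=\frac{\pi}{2r}\,.
\end{equation}
Then, for $0<r<\infty$,
\begin{equation}\label{T4b}
\lambda(r)\le\sup_{u\in\mathcal U(\cM)}\mu(r)\lesssim\lambda(r)\,,\qquad
\sup_{u\in\mathcal U(\cM)}M(r,u)\lesssim\lambda(r)\,.
\end{equation}
If the logarithmic integral diverges, then
$\sup_{u\in\mathcal U(\cM)}\mu(r)=\infty$ for every $r>0$.
\end{procl}

For example, let $0<\alpha<1$, and let $\cM(t)=\exp(t^\alpha)$ for $t\ge1$ and
$\cM(t)=0$ for $t<1$. Then
$$
\log\lambda(r)\sim\Big(\frac{2\alpha r}{\pi(1-\alpha)}\Big)^{\alpha/(1-\alpha)},
\qquad r\to\infty\,.
$$

For $u=u_f$, the upper bound for $\mu(r)$ is essentially the rearrangement
inequality of O'Neil and Weiss \cite{OW}. Jensen measures are close to this
case, by the approximation theorem of Bu and Schachermayer \cite{BS}. What is
new in Theorem~4 is that the bound holds for all non-negative subharmonic
functions, of any growth. A connection with the
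Carleman--Levinson--Sj\"oberg $\log\log$-theorem was predicted in
\cite{MOS2}; see \cite{Rash} for that circle of results. The quantitative
forms of that theorem which come from Domar's method \cite{Domar},
\cite{Ransford} lose a constant factor in the distance. As the example shows,
such a loss in (\ref{T4a}) would change the order of $\lambda(r)$, so we argue
differently.

\section{Auxiliary Lemmas}

Put
$$
\ell(w)=\log(1+|w|^2)\,,\qquad \psi(y)=\int_0^{|y|}\min(s,1)\,ds\,.
$$
By Fubini's theorem,
\begin{equation}\label{SL}
\cS(r)=\int\psi(r\Im w)\,d\nu(w)\,,\qquad L(r)=\int\ell(rw)\,d\nu(w)\,.
\end{equation}
In particular, $\cS(r)/r$ is non-decreasing. If it is finite, it tends to $0$
as $r\to0$.

Theorem~1 rests on one explicit subharmonic function. The use of such functions
to estimate conjugate functions is classical; see \cite{Gamelin}. Here we need
one whose Riesz measure lies on $\R$.

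\begin{procl}{Lemma 1}
Let $\Phi(w)=\int_0^1\log|1-t^2w^2|\,t^{-2}dt$. Then, for $w=x+iy$,
$$
\psi(y)-C\ell(w)\le\Phi(w)\le C\psi(y)-\tfrac12\ell(w)\,.
$$
\end{procl}

\noindent{\em Proof:} The substitution $s=1/t$ gives
$\Phi(w)=-\phi(x)+\Theta(w)$, where
\begin{align*}
\phi(x)&=-\int_1^\infty\log\Big|1-\frac{x^2}{s^2}\Big|\,ds
=(1+x)\log|1+x|+(1-x)\log|1-x|\,,\\
\Theta(w)&=\frac12\int_{|s|\ge1}\log\Big(1+\frac{y^2}{(s-x)^2}\Big)ds\,.
\end{align*}
The function $\phi$ is even and continuous, and for $x>0$
$$
\phi'(x)=\log\Big|\frac{1+x}{1-x}\Big|\ge2\min(x,1/x)\ge\ell'(x)\,.
$$
Also $\phi(x)\sim\ell(x)$ at $0$ and at $\infty$. Hence
$\ell(x)\le\phi(x)\lesssim\ell(x)$.

Extending the integral to all of $\R$, we see that $0\le\Theta\le\pi|y|$. If
$|x|\le\frac12$, then also $\Theta\le y^2/(1-x^2)$, so that
$\Theta\lesssim\psi(y)$. If $|x|\ge\frac12$, then
$$
\Theta\le\pi|y|\le\tfrac12\log\tfrac54+C\psi(y)\le\tfrac12\ell(x)+C\psi(y)\,.
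$$
In both cases $\Phi(w)\le C\psi(y)-\frac12\ell(x)$. Since
$\ell(w)\le\ell(x)+\ell(y)\le\ell(x)+C\psi(y)$, the upper bound follows.

If $|y|\le1$, then $\psi(y)\le\ell(y)$. If $|y|\ge1$, then
$$
\Theta\ge\pi|y|-\frac12\int_{-1}^1\log\Big(1+\frac{y^2}{s^2}\Big)ds
\ge\pi|y|-\ell(y)-2\ge\psi(y)-4\ell(y)\,.
$$
So $\Theta\ge\psi(y)-4\ell(w)$ everywhere, and the lower bound follows. $\Box$

\medskip
The second lemma turns a lower bound on a fine net into a lower bound in the
mean.

\begin{procl}{Lemma 2}
Let $v\not\equiv-\infty$ be subharmonic in $D(0,1)$, and let $v\le M$, where
$M\ge0$. Put $\Delta=[-\frac14,\frac14]$ and
$v_\eta(t)=\max_{|z-t|\le\eta}v(z)$. There is a numerical constant
$\eta_0\in(0,\frac18)$ such that
$$
\int_\Delta v^-\,dt\le2\int_\Delta v_\eta^-\,dt+C\sqrt\eta\,M\,,
\qquad 0<\eta\le\eta_0\,.
$$
\end{procl}

\noindent{\em Proof:} By the Riesz decomposition,
$$
M-v(z)=W(z)+\int_{|\zeta|\le1/2}G(z,\zeta)\,d\mu_v(\zeta)\,,\qquad
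G(z,\zeta)=\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big|\,,
$$
where $\mu_v$ is the Riesz measure of $v$, and $W\ge0$ is harmonic in
$D(0,\frac12)$. Let $t\in\Delta$ and $|z-t|\le\eta$. Harnack's inequality
gives $W(t)-W(z)\le C\eta W(t)$. For $|\zeta|\le\frac12$ we have
$G(t,\zeta)\ge\log\frac32$ and
$$
G(t,\zeta)-G(z,\zeta)\le\log\Big(1+\frac\eta{|t-\zeta|}\Big)+C\eta
\le\sqrt{\frac\eta{|t-\zeta|}}+C\eta\,.
$$
The integral of the last expression over $t\in\Delta$ is at most
$C\sqrt\eta\int_\Delta G(t,\zeta)\,dt$. Therefore the finite quantity
$X=\int_\Delta(v_\eta-v)\,dt$ satisfies
$$
X\le C\sqrt\eta\int_\Delta(M-v)\,dt
\le C\sqrt\eta\,\Big(X+M+\int_\Delta v_\eta^-\,dt\Big).
$$
Choose $\eta_0$ with $C\sqrt{\eta_0}\le\frac12$, absorb $X$ into the left-hand
side, and use $v^-\le v_\eta^-+(v_\eta-v)$. $\Box$

\medskip
The third lemma is a continuous variant of Nazarov's device of attaching
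``tails'' to a system of intervals \cite{MNH}. We use it for both inequalities
in (\ref{T3}).

\begin{procl}{Lemma 3}
Let $d\not\equiv0$ be a $1$-Lipschitz function on a compact interval $I$ of
length at least $1$, let $0\le d\le4$, and let $Q\ge1$. Then there is a
positive $2$-Lipschitz function $\rho$ on $\R$ such that $\rho\ge Qd$ on $I$,
$\rho\le Q\max_Id$ on $\R$, and
\begin{equation}\label{rho}
\int_\R\rho\,dt\lesssim Q^3\int_Id(t)\,dt\,,\qquad
\sup_{s\in\R}\int_\R\frac{\rho(t)\,dt}{(\rho(t)+|t-s|)^2}\lesssim1\,.
\end{equation}
\end{procl}

\noindent{\em Proof:} Put
$$
\rho(t)=\max_{a\in I}\frac{(Qd(a))^3}{(Qd(a)+|t-a|)^2}\,,
$$
the fraction being $0$ when $d(a)=0$. Only (\ref{rho}) needs proof.

For $a\in I$, the points $b\in I$ with $|b-a|\le d(a)/4$ fill an interval of
length at least $d(a)/4$. On it, $d(b)\asymp d(a)$ and
$d(b)+|t-b|\le\frac32(d(a)+|t-a|)$. Hence
$$
\rho(t)\lesssim Q^3\int_I\frac{d(b)^2\,db}{(d(b)+|t-b|)^2}\,,
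$$
and integration in $t$ gives the first estimate.

Let the maximum defining $\rho(t)$ be attained at $a$, and put
$p=Qd(a)+|t-a|\ge\rho(t)$. Using the same $a$ at the point $s$, we get
$$
\rho(s)\ge\rho(t)\Big(1+\frac{|t-s|}p\Big)^{-2}
\ge\frac{\rho(t)^3}{(\rho(t)+|t-s|)^2}\,.
$$
Also $\rho(s)+|t-s|\le3(\rho(t)+|t-s|)$. Therefore
$$
\frac{\rho(t)}{(\rho(t)+|t-s|)^2}\le\frac{\rho(s)^{1/3}}{(\rho(t)+|t-s|)^{4/3}}
\lesssim\frac{\rho(s)^{1/3}}{(\rho(s)+|t-s|)^{4/3}}\,,
$$
and the integral of the last fraction in $t$ equals $6$. $\Box$

\medskip
Finally, we quote Levin's formula without remainder from
\cite[Lemma~4]{MOS} (also \cite[Lemma~5.1]{MOS2}). We state the special case
that we need, in the variable $1/z$.

\begin{procl}{Lemma 4}
Let $u\ge0$ be subharmonic in $\C$, let
$\int_0^{2\pi}u(re^{i\theta})\,d\theta=o(r)$ as $r\to0$, and let
$\int_0^1\n(t)t^{-2}dt<\infty$. Then $U(s)=u(1/s)$ satisfies
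$$
\int_\R\big[U(x+iy)+U(x-iy)\big]\,dx=2\pi\int_0^{1/y}\frac{\n(t)}{t^2}\,dt\,,
\qquad y>0\,.
$$
\end{procl}

\section{Proof of Theorem 1}

\subsection{Separation of the linear term.}
Let $a(r)=\lim_{\varepsilon\to0}\int_{\varepsilon<|\zeta|\le r}\zeta^{-1}d\mu$.
Then
$$
u(z)=\int_{|w|<1/r}H(zw)\,d\nu+\int_{|w|\ge1/r}\log|1-zw|\,d\nu+\Re(a(r)z)\,.
$$
Since $H(z)\le|z|^2/2$, it follows that
\begin{equation}\label{lin}
u(z)\le CL(r)+\Re(a(r)z)\,,\qquad |z|\le8r\,.
\end{equation}
As $r\to0$, we have $a(r)\to0$ and
$$
\limsup\frac{L(r)}r=\limsup\int_0^\infty\frac{\mu(t)}t\,
\frac{2r\,dt}{t^2+r^2}\le\pi B\,.
$$
So the quantity
$\gamma(\varepsilon)=\big(L(\varepsilon)+M(8\varepsilon,u)\big)/\varepsilon$
satisfies
\begin{equation}\label{gam}
\limsup_{\varepsilon\to0}\gamma(\varepsilon)\lesssim B\,.
\end{equation}

\subsection{The upper bound.}
We prove that, for $0<\varepsilon\le r/2$,
\begin{equation}\label{trunc}
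\frac{M(8r,u)+L(r)}r+\int_{\varepsilon<|t|<r}\frac{u^+}{t^2}\,dt\lesssim
\frac{\cS(r)}r+\int_{\varepsilon<|t|<r}\frac{u^-}{t^2}\,dt+\gamma(\varepsilon)\,.
\end{equation}
By dilation we may take $r=1$. We have
$u(t)+u(-t)=\int\log|1-t^2w^2|\,d\nu(w)$ and
$\int_0^1\big|\log|1-t^2w^2|\big|\,dt\lesssim\ell(w)$. Fubini's theorem
therefore gives
\begin{equation}\label{id}
\int_{\varepsilon<|t|<1}\frac{u(t)}{t^2}\,dt=
\int\Big[\Phi(w)-\frac{\Phi(\varepsilon w)}\varepsilon\Big]d\nu(w)\,.
\end{equation}
By Lemma~1 and (\ref{SL}), the right-hand side is at most
$C\cS(1)-\frac12L(1)+CL(\varepsilon)/\varepsilon$. This proves (\ref{trunc})
without the term $M(8,u)$.

By (\ref{lin}), it remains to bound $a=a(1)$. Since $|y|\le\psi(y)+\frac12$,
$$
|\Im a|\le\cS(1)+\tfrac12\mu(1)\le\cS(1)+L(1)\,.
$$
For $\frac12<t<1$, (\ref{lin}) shows that
$u^-(t)+u^-(-t)\ge\frac12|\Re a|-CL(1)$. Hence
$$
|\Re a|\lesssim L(1)+\int_{1/2<|t|<1}u^-(t)\,dt\,.
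$$
This proves (\ref{trunc}). Letting $\varepsilon\to0$ and using (\ref{gam}), we
obtain the upper bound in (\ref{T1}).

\subsection{The lower bound.}
Again let $r=1$. By Lemma~1, the right-hand side of (\ref{id}) is at least
$$
\cS(1)-CL(1)+\frac{L(\varepsilon)}{2\varepsilon}
-C\,\frac{\cS(\varepsilon)}\varepsilon\,.
$$
Consequently,
$$
\cS(1)+\int_{\varepsilon<|t|<1}\frac{u^-}{t^2}\,dt
+\frac{\log2}2\,\frac{\mu(\varepsilon)}\varepsilon
\le\int_{-1}^1\frac{u^+}{t^2}\,dt+CL(1)+C\,\frac{\cS(\varepsilon)}\varepsilon\,.
$$
The last term tends to $0$ with $\varepsilon$. Taking the upper limit, we
finish the proof. $\Box$

\section{Proof of Theorem 2}

We show that, on each dyadic interval, $u^-$ is controlled by $u_d^-$, a small
multiple of $u^+$, and an error proportional to the integral of $d$. We then
sum these estimates with the help of (\ref{trunc}). Note that $d(t)\le|t|$.

\subsection{Estimate of $u^-$ on a dyadic interval.}
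Let $I=[1,2]$, $I'=[\frac12,4]$, and $M=M(8,u)\ge0$. We claim that, for
$0<\eta\le\eta_0/2$,
\begin{equation}\label{dyad}
\int_Iu^-\,dt\lesssim\int_{I'}u_d^-\,dt+\sqrt\eta\int_{I'}u^+\,dt
+\eta^{-3}M\int_{I'}d(t)\,dt\,.
\end{equation}

The function $M-u$ is non-negative and superharmonic in $D(0,8)$, and equals
$M$ at the origin. The Green function of this disk satisfies
$\int_IG(t,\zeta)\,dt\lesssim G(0,\zeta)$. So the Riesz decomposition and
Harnack's inequality give $\int_Iu^-\le\int_I(M-u)\lesssim M$. This proves
(\ref{dyad}) when $\max_{I'}d>\eta/100$, since then
$\int_{I'}d\gtrsim\eta^2$. If $d\equiv0$ on $I'$, there is nothing to prove.

In the remaining case, take $\rho$ from Lemma~3 for the interval $I'$ and
$Q=1/\eta$. Then $\rho\le1/100$. For $a\in I$, put
$$
\Delta_a=[a-\tfrac14\rho(a),\,a+\tfrac14\rho(a)]\subset I'\,,\qquad
M_a=\sup_{D(a,\rho(a))}u^+\,.
$$
On $\Delta_a$ we have $d\le\eta\rho\le2\eta\rho(a)$. Lemma~2, applied to
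$u(a+\rho(a)z)$ with $2\eta$ in place of $\eta$, gives
$$
\frac1{\rho(a)}\int_{\Delta_a}u^-\,dt\lesssim
\frac1{\rho(a)}\int_{\Delta_a}u_d^-\,dt+\sqrt\eta\,M_a\,.
$$
Since $\rho$ is $2$-Lipschitz, $t\in\Delta_a$ implies $\rho(t)\asymp\rho(a)$,
and $|a-t|\le\rho(t)/6$ implies $t\in\Delta_a$. Integration over $a\in I$
therefore yields
\begin{equation}\label{d1}
\int_Iu^-\,dt\lesssim\int_{I'}u_d^-\,dt+\sqrt\eta\int_IM_a\,da\,.
\end{equation}

To estimate $M_a$, apply the maximum principle in the two half-disks with
diameter $I'$. For non-real $z$ with $\dist(z,I)\le1/50$, it gives
$$
u^+(z)\le\frac{|\Im z|}\pi\int_{I'}\frac{u^+(s)}{|z-s|^2}\,ds+CM|\Im z|\,.
$$
By the sub-mean value property, $M_a$ is at most four times the mean of $u^+$
over $D(a,2\rho(a))$. The mean of $|\Im z|/|z-s|^2$ over this disk is at most
$C\rho(a)(\rho(a)+|a-s|)^{-2}$. Hence
$$
M_a\lesssim\int_{I'}\frac{\rho(a)\,u^+(s)}{(\rho(a)+|a-s|)^2}\,ds+M\rho(a)\,.
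$$
Now (\ref{rho}) gives
$\int_IM_a\,da\lesssim\int_{I'}u^++\eta^{-3}M\int_{I'}d$. Together with
(\ref{d1}), this proves (\ref{dyad}).

\subsection{Summation over the scales.}
We may assume that the right-hand side of (\ref{T2}) is finite. Fix $N\ge1$,
and put $\varepsilon=2^{-N-1}r$ and $r_n=2^n\varepsilon$ for $0\le n\le N$, so
that $r_N=r/2$. Define the finite quantities
$$
Z=\frac{\cS(r)}r+\int_{-r}^r\frac{u_d^-}{t^2}\,dt+\gamma(\varepsilon)\,,\qquad
Z_n=Z+\int_{\varepsilon<|t|<r_n}\frac{u^-}{t^2}\,dt\,.
$$
By (\ref{trunc}) and the monotonicity of $\cS(t)/t$,
\begin{equation}\label{Zn}
\frac{M(8r_n,u)}{r_n}+\int_{\varepsilon/2<|t|<2r_n}\frac{u^+}{t^2}\,dt
\lesssim Z_n\,,\qquad 0\le n\le N\,.
\end{equation}
Here the parts of the integral over $|t|<\varepsilon$ and $|t|>r_n$ are bounded
by $2\gamma(\varepsilon)$ and $M(2r_n,u)/r_n$. For $n=0$, (\ref{Zn}) follows
from the definition of $\gamma$.

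Let $A_k=\{t\in\R:\,r_k/2<|t|<4r_k\}$ and
$\epsilon_k=\int_{A_k}d(t)t^{-2}dt$. Applying (\ref{dyad}) to $u(\pm r_kz)$
and $d(\pm r_kt)/r_k$, we get
$$
\int_{r_k<|t|<r_{k+1}}\frac{u^-}{t^2}\,dt\lesssim
\int_{A_k}\frac{u_d^-+\sqrt\eta\,u^+}{t^2}\,dt
+\eta^{-3}\epsilon_k\frac{M(8r_k,u)}{r_k}\,.
$$
No point lies in more than three of the sets $A_k$. Summing over $0\le k<n$
and using (\ref{Zn}), we obtain
$$
Z_n\le CZ+C\sqrt\eta\,Z_n+C\eta^{-3}\sum_{k<n}\epsilon_kZ_k\,.
$$
Fix a numerical $\eta$ so small that the second term is at most $Z_n/2$.
Induction on $n$ then gives
$$
Z_N\le CZ\prod_{k<N}(1+C\epsilon_k)\le CZe^{3CJ(r)}\,.
$$
By (\ref{Zn}), $M(r,u)\lesssim rZ_N$. Letting $N\to\infty$ and using
(\ref{gam}), we arrive at (\ref{T2}). $\Box$

\section{Proof of Theorem 3}

Let $d(t)=\dist(t,E\cup\{0\})$. A canonical integral which is non-negative on
$E$ is non-negative on the closure of $E\cup\{0\}$, by upper semicontinuity.
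Hence $u_d\ge0$, and Theorem~2 gives the upper bound in (\ref{T3}).

For the lower bound we construct a function whose mass off the real axis is
fixed, while its density on the real axis is amplified at each scale where $d$
is not zero. Below, $z=x+iy$. For a function $v$ which is even in $y$, we
write $\partial v(x)=\frac{\partial v}{\partial y}(x+i0)$. If $v$ is smooth up
to the boundary in each half-plane, then the part of $\frac1{2\pi}\Delta v$
carried by $\R$ is $\frac1\pi\partial v(x)\,dx$. By $P\omega$ we denote the
Poisson extension of a function $\omega$ from $\R$ to both half-planes.

\subsection{Construction at one scale.}
We find a number $\alpha\asymp\int_{1<|t|<2}d(t)t^{-2}dt$ and a function
$v=\alpha|y|-P\omega$, with $\omega\in C_0^\infty(\R\setminus\{0\})$, such that
$v(z)=O(|z|^2)$ at the origin and
\begin{equation}\label{block}
v(z)\ge|y|\,q(|z|)\quad(z\in E)\,,\qquad
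\partial v(x)\ge q(|x|)\quad(x\in\R)\,.
\end{equation}
Here
$$
q(s)=\alpha\mathbf 1_{[1,\infty)}(s)-A\min(s,s^{-2})\,,
$$
and $A$ is a numerical constant with $\alpha\le A$.

Let $I$ be one of the intervals $\pm[1,2]$. If $d\equiv0$ on $I$, put
$\Gamma_I=\emptyset$. Otherwise take $\rho$ from Lemma~3 with $Q=1$, and put
$\Gamma_I=\{a\in I:\rho(a)\le C_1d(a)\}$. If the numerical constant $C_1$ is
large, then
$\int_{I\setminus\Gamma_I}d\le C_1^{-1}\int\rho\le\frac12\int_Id$. Let $\Gamma$
be the union of the two sets $\Gamma_I$. It is compact, and $d>0$ on it. Since
$d\asymp\rho$ on $\Gamma_I$, (\ref{rho}) gives
\begin{equation}\label{Gam}
\int_\Gamma d(a)\,da\asymp\int_{1<|t|<2}\frac{d(t)}{t^2}\,dt\lesssim1\,,\qquad
\sup_{z\in\C}\int_\Gamma\frac{d(a)\,da}{(d(a)+|z-a|)^2}\lesssim1\,.
\end{equation}

Fix a smooth function $\beta\ge0$ with support in $[-\frac14,\frac14]$ and
integral $1$. Set
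$$
\omega(t)=\int_\Gamma\beta\Big(\frac{t-a}{d(a)}\Big)da\,,\qquad
\alpha=\frac1\pi\int_\R\frac{\omega(t)}{t^2}\,dt\,.
$$
Then $\omega$ is smooth, it is supported by $\{\frac34\le|t|\le\frac52\}$, and
$\int\omega=\int_\Gamma d$. So $\alpha$ has the required size.

We have $P\beta(z)\lesssim|y|(1+|z|)^{-2}$ for $|z|\ge1$, and
$|\partial P\beta(x)|\lesssim(1+|x|)^{-2}$ for all real $x$. If $z\in E$, then
$|z-a|\ge d(a)$ for every real $a$. Hence (\ref{Gam}) implies
$$
P\omega(z)\lesssim|y|\quad(z\in E)\,,\qquad
|\partial P\omega(x)|\lesssim1\quad(x\in\R)\,.
$$
For large $A$, this gives (\ref{block}) in the annulus $\frac12\le|z|\le5$.
Outside this annulus, both $v(z)/|y|$ and $\partial v$ are given by
$$
\alpha-\frac1\pi\int_\R\frac{\omega(t)}{|z-t|^2}\,dt\,.
$$
This expression is $O(|z|)$ for $|z|\le\frac12$ and $\alpha+O(|z|^{-2})$ for
$|z|\ge5$, with numerical constants. So $v$ has all the stated properties.

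\subsection{Putting the scales together.}
Fix $n\ge1$. For $0\le j<n$, let $v_j$, $\alpha_j$, $q_j$ be the objects just
constructed, for the set $2^{-j}E$. Thus
$\alpha_j\asymp\int_{2^j<|t|<2^{j+1}}d(t)t^{-2}dt$. Put $\alpha_j=0$ for
$j\ge n$, and let
$$
\kappa=\frac1{16A}\,,\qquad k_0=1\,,\qquad k_{j+1}=k_j(1+\kappa\alpha_j)\,.
$$
Then $k_j\le k_{j+1}\le\frac32k_j$. Define
$$
u(z)=\frac{|y|\,|z|}{1+|z|}+\kappa\sum_{j<n}k_j2^jv_j(2^{-j}z)\,.
$$
By (\ref{block}), $u(z)\ge|y|\,p(|z|)$ on $E$ and $\partial u(x)\ge p(|x|)$ on
$\R$, where
$$
p(s)=\frac s{1+s}+\kappa\sum_{j<n}k_jq_j(2^{-j}s)\,.
$$
We check that $p\ge0$. For $s<1$,
$$
p(s)\ge\frac s2-\frac s{16}\sum_{j\ge0}\Big(\frac34\Big)^j\ge0\,.
$$
For $2^l\le s<2^{l+1}$ with $l\ge0$, we use
$\kappa\sum_{j\le l}k_j\alpha_j=k_{l+1}-1$ and get
$$
p(s)\ge\frac12+(k_{l+1}-1)-\frac{k_l}{16}
\Big(\sum_{j\le l}4^{j-l}+2\sum_{j>l}\Big(\frac34\Big)^{j-l}\Big)
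\ge k_{l+1}-\frac12-\frac{k_l}2\ge0\,.
$$
Hence $u\ge0$ on $E$ and $\partial u\ge0$ on $\R$. Off the real axis the
functions $v_j$ are harmonic, and
$$
\Delta u(se^{i\theta})=\frac{3+s}{(1+s)^3}\,|\sin\theta|\ge0\,.
$$
So $u$ is subharmonic in $\C$, and
\begin{equation}\label{one}
\int_0^\infty\frac{\n(t)}{t^2}\,dt=\int\Big|\Im\frac1\zeta\Big|\,d\mu
=\frac12\int_0^\infty\frac{3+s}{(1+s)^3}\,ds=1\,.
\end{equation}

Since $u(z)=O(\min(|z|,|z|^2))$, Jensen's formula shows that $\mu$ satisfies
the condition in (\ref{can}). The difference between $u$ and the canonical
integral of $\mu$ is harmonic in $\C$. The mean of its modulus over $|z|=r$ is
$o(r^2)$ as $r\to\infty$ and $o(r)$ as $r\to0$, so it vanishes. Thus $u$ is a
canonical integral.

By (\ref{one}), $\cS(r)\le r$. On the other hand, $u(iy)/y\to k_n$ as
$y\to+\infty$, and $\partial u(x)\to k_n$ as $|x|\to\infty$. Therefore
$$
K(E)\ge k_n\,,\qquad\liminf_{r\to\infty}\frac{\mu(r)}r\ge\frac2\pi k_n\,,
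$$
while
$$
k_n=\prod_{j<n}(1+\kappa\alpha_j)
\ge\exp\Big(c\int_{1<|t|<2^n}\frac{d(t)}{t^2}\,dt\Big).
$$
Neither $K(E)$ nor the best constant in the Kolmogorov-type estimate changes
when $E$ is dilated. Applying the construction to $2^NE$ with $n=2N$, and
letting $N\to\infty$, we obtain both remaining assertions of Theorem~3. $\Box$

\section{Proof of Theorem 4}

Put $m(\eta)=\cM(1/\eta)$. This function is non-increasing. For $t,\lambda>0$,
let
\begin{gather*}
F(t)=\meas\{\eta>0:\,m(\eta)\ge t\}\,,\\
\Lambda(\lambda)=\int_0^\infty\log\Big(1+\frac{m(\eta)}\lambda\Big)d\eta
=\int_0^\infty\frac{F(t)}{t+\lambda}\,dt\,.
\end{gather*}
Either $\Lambda\equiv\infty$, or $\Lambda$ is continuous and strictly decreases
from $\infty$ to $0$. In the second case, equation (\ref{T4a}) reads
$\Lambda(\lambda(r))=\pi/(2r)$. In Sections~7.1 and~7.2 we assume that
$\Lambda$ is finite.

\subsection{Integrals along horizontal rays.}
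Let $u\in\mathcal U(\cM)$ and $U(s)=u(1/s)$. The function $U$ is non-negative
and subharmonic in $\C\setminus\{0\}$, with Riesz measure $\nu$. It is bounded
outside each neighbourhood of the origin. The hypotheses of Lemma~4 hold, by
Jensen's formula and the finiteness of $\Lambda$. Hence
\begin{equation}\label{hor}
\int_\R U(x+iy)\,dx\le2\pi\int_{|y|}^\infty m(\eta)\,d\eta\,,\qquad y\ne0\,.
\end{equation}

Fix $\lambda>0$, and put
$$
a=\int_0^\infty\min\Big(\frac{m}\lambda,1\Big)d\eta\,,\qquad
\tau(t)=\int_{F(t)}^\infty m\,d\eta=\int_{\{m<t\}}m\,d\eta\,.
$$
Then $a>0$, the function $\tau$ is non-decreasing, and
\begin{equation}\label{tau}
F(\lambda)\le a\,,\qquad\tau(2\lambda)\le2\lambda a\,,\qquad
\int_\lambda^\infty\frac{\tau(t)}{t^2}\,dt=a\,.
\end{equation}

The function $\arsinh w$, which also appears in \cite{OW}, maps the right
half-plane conformally onto the half-strip
$\{\Re z>0,\ |\Im z|<\pi/2\}$ and is continuous up to the boundary. It
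satisfies
$$
|\arsinh w|\lesssim\log(1+|w|)\,,\qquad \Re\arsinh w\le\arsinh|w|\,,
$$
and $\Im\arsinh(\pm it)=\pm\arcsin\min(t,1)$ for $t>0$. Therefore the function
$$
\Psi(\zeta)=\frac2\pi\int_0^\infty\arsinh\frac{m(\eta)}\zeta\,d\eta
$$
is analytic for $\Re\zeta>0$, is continuous up to the boundary except at $0$,
and has the properties
\begin{equation}\label{Psi}
0\le\Re\Psi(\zeta)\le\Psi(|\zeta|)\,,\qquad
\mp\Im\Psi(\pm it)\ge F(t)\,,\qquad\Im\Psi(\pm it)\ne0\quad(t>0)\,.
\end{equation}

For $0<\varepsilon<1$, the function
$V(s)=\int_\varepsilon^{1/\varepsilon}U(s+x)\,dx$ is bounded and subharmonic
for $\Re s>-\varepsilon/2$. So $V\circ\Psi$ is bounded and subharmonic in the
right half-plane. By (\ref{hor}) and (\ref{Psi}), its upper limit at a
boundary point $it\ne0$ is at most $2\pi\tau(|t|)$. It is therefore majorized
by the Poisson integral of $2\pi\tau(|t|)$. For $|\zeta|=\lambda$ and
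$\Re\zeta>0$, this and (\ref{tau}) give
$$
V(\Psi(\zeta))\lesssim\tau(2\lambda)
+\lambda\int_{2\lambda}^\infty\frac{\tau(t)}{t^2}\,dt\lesssim\lambda a\,.
$$
By (\ref{Psi}), on this semicircle $\Re\Psi\le b:=\Psi(\lambda)$, and $\Im\Psi$
takes every value $y$ with $|y|<F(\lambda)$. Letting $\varepsilon\to0$, we get
$$
\int_b^\infty U(x+iy)\,dx\lesssim\lambda a\,,\qquad|y|<F(\lambda)\,.
$$
The same estimate holds for $U(-s)$. For $|y|>F(\lambda)$, the integral over
the whole line is at most $2\pi\tau(\lambda)\lesssim\lambda a$, by
(\ref{hor}). So, with $\Pi=\{x+iy:\,|x|\le b,\ |y|\le a\}$,
\begin{equation}\label{rect}
\int_{\{x:\ x+iy\notin\Pi\}}U(x+iy)\,dx\lesssim\lambda a
\qquad\text{for almost all }y\,.
\end{equation}

\subsection{The upper bounds.}
Let $\Pi'=\{x+iy:\,|x|<b+a,\ |y|<2a\}$. If $s\notin\Pi'$, then $D(s,a)$ does
not meet $\Pi$. Since $U\ge0$, Jensen's formula gives
$$
U(s)+\nu(D(s,a/2))\lesssim\frac1{a^2}\iint_{D(s,a)}U\,dx\,dy\,.
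$$
By (\ref{rect}), $U\lesssim\lambda$ outside $\Pi'$.

Cover the two half-strips $\{|x|\ge b+a,\ |y|<2a\}$ by disks $D(s,a/2)$
centered in them, in such a way that the disks $D(s,a)$ have bounded overlap.
By (\ref{rect}) again, the $\nu$-measure of these half-strips is at most
$C\lambda$. Also $\nu(\{|y|\ge2a\})\le m(2a)<\lambda$, because
$2a>F(\lambda)$. Since $\Pi'\subset D(0,b+3a)$, we conclude that
\begin{equation}\label{almost}
M(r,u)+\mu(r)\lesssim\lambda\qquad\text{whenever}\quad b+3a\le1/r\,.
\end{equation}

For $x\ge0$ we have $\arsinh x\le\log(1+2x)$ and
$\exp\big(\frac{3\pi}2\min(x,1)\big)\le1+C\min(x,1)$. Hence, with a numerical
constant $C_2$,
$$
\arsinh x+\tfrac{3\pi}2\min(x,1)\le\log(1+C_2x)\,.
$$
Putting $x=m(\eta)/\lambda$ and integrating, we get
$b+3a\le\frac2\pi\Lambda(\lambda/C_2)$. So (\ref{almost}) applies with
$\lambda=C_2\lambda(r)$. This proves the upper bounds in (\ref{T4b}).

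\subsection{The lower bound.}
Let $\Lambda(\lambda)>\pi/(2r)$, the value $\infty$ being allowed. It suffices
to find $u\in\mathcal U(\cM)$ with $\mu(r)\ge\lambda$.

Since $F$ is monotone, there is a non-negative $h_1\in C_0^\infty(0,\infty)$
such that $h_1<F$ wherever $h_1>0$, and
$$
\int_0^\infty\frac{h_1(t)}{t+\lambda}\,dt>\frac\pi{2r}\,.
$$
If $h_1(t)\ge\eta>0$, then $F(t)>\eta$, and so $t\le m(\eta)$. Let $h$ be the
odd function which vanishes on $[0,\lambda/2]$ and equals $h_1(2t-\lambda)$
for $t>\lambda/2$. Then
$$
\meas\{|h|\ge\eta\}=\meas\{h_1\ge\eta\}\le m(\eta)\,.
$$
Let $g$ be the Hilbert transform of $h$, and let $f=g+ih$. The function $f$ is
bounded and $u_f\ge0$, so $u_f\in\mathcal U(\cM)$. For $|x|<\lambda/2$,
$$
g(x)=\frac2\pi\int_{\lambda/2}^\infty\frac{t\,h(t)}{t^2-x^2}\,dt
\ge\frac2\pi\int_0^\infty\frac{h_1(t)}{t+\lambda}\,dt>\frac1r\,.
$$
Thus $\mu(r)=\meas\{|f|\ge1/r\}\ge\lambda$, and Theorem~4 is proved. $\Box$

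\begin{thebibliography}{99}

\bibitem{BM} A. Beurling and P. Malliavin, {\em On the closure of characters
and the zeros of entire functions}, Acta Math. {\bf 118} (1967), 79--93.

\bibitem{BS} S. Bu and W. Schachermayer, {\em Approximation of Jensen measures
by image measures under holomorphic functions and applications}, Trans. Amer.
Math. Soc. {\bf 331} (1992), 585--608.

\bibitem{Domar} Y. Domar, {\em On the existence of a largest subharmonic
minorant of a given function}, Ark. Mat. {\bf 3} (1957), 429--440.

\bibitem{Gamelin} T. W. Gamelin, {\em Uniform Algebras and Jensen Measures},
Cambridge University Press, 1978.

\bibitem{MNH} J. Mashreghi, F. Nazarov, and V. Havin, {\em Beurling--Malliavin
multiplier theorem: the seventh proof}, St. Petersburg Math. J. {\bf 17}
(2006), 699--744.

\bibitem{MOS} V. Matsaev, I. Ostrovskii, and M. Sodin, {\em Variations on the
theme of Marcinkiewicz' inequality}, arXiv:math/0007013.

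\bibitem{MOS2} V. Matsaev, I. Ostrovskii, and M. Sodin, {\em The Hilbert
transform, rearrangements, and logarithmic determinants}, Banach Center Publ.
{\bf 56} (2002), 95--105; arXiv:math/0108186.

\bibitem{OW} R. O'Neil and G. Weiss, {\em The Hilbert transform and
rearrangement of functions}, Studia Math. {\bf 23} (1963), 189--198.

\bibitem{Ransford} T. Ransford, {\em A functional inequality related to
Domar's uniform boundedness theorem}, arXiv:2607.08718.

\bibitem{Rash} A. Rashkovskii, {\em Classical and new $\log\log$-theorems},
arXiv:0710.3538.

\end{thebibliography}

\end{document}
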